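\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gH}{\mathfrak H}\newcommand{\gN}{\mathfrak N}\newcommand{\gS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}\newcommand{\uN}{\underline N}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\uh}{\!\upharpoonright\!}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
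\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the smallest and the largest absolutely continuous parts of self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} The Weyl--von~Neumann theorem removes the continuous spectrum of a self-adjoint operator by a small perturbation in any Schatten class $\gS_p$, $p>1$. Malamud and Neidhardt asked whether this can be done within the self-adjoint extensions of a given symmetric operator $A$, and found a condition on the Weyl function under which it cannot. We treat an arbitrary $A$. We show that $A$ always has an extension whose absolutely continuous part is contained in that of every other extension, and that the same holds within each class of $\gS_p$-perturbations. The minimal multiplicity is expressed through the finite sections of the Weyl function. This gives necessary and sufficient conditions for the absolutely continuous spectrum to be removable and, if its multiplicity is finite, for it to be stable. On the real points of regular type we prove the Weyl--von~Neumann theorem in its pure point form. At the other extreme, every simple symmetric operator with infinite deficiency indices has an extension unitarily equivalent to $-i\partial/\partial x$ in $L^2(\R^2)$. An example shows that all extensions may have absolutely continuous spectrum although the characteristic function is unitary at every real point.

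\section{Introduction}

Two classical theorems delimit the stability of absolutely continuous spectrum. By the Kato--Rosenblum theorem, in the form due to Birman and Krein \cite{BK62}, self-adjoint operators whose resolvents differ by a trace class operator have unitarily equivalent absolutely continuous parts ($ac$-parts). By the theorem of Weyl, von~Neumann and Kuroda \cite[Chapter X]{Ka}, no larger Schatten class has this property. For $p>1$, every self-adjoint operator is an arbitrarily small $\gS_p$-perturbation of one with pure point spectrum.

Malamud and Neidhardt \cite{MN} asked what remains of the second theorem if only self-adjoint extensions of a fixed symmetric operator $A$ are admitted. Their \emph{Weyl--von~Neumann problem for extensions} is to decide, for a given extension $A_0$, whether some extension $\wt A$ with
\begin{equation}\label{1.1}
(\wt A-i)^{-1}-(A_0-i)^{-1}\in\gS_p
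\end{equation}
has pure point spectrum. They proved that if the Weyl function of $\{A,A_0\}$ has bounded weak boundary values almost everywhere, then \eqref{1.1} with $p=\infty$ forces the $ac$-parts of $\wt A$ and $A_0$ to be unitarily equivalent. They also introduced \emph{$ac$-minimal} extensions, whose $ac$-part is a part of every self-adjoint extension. They found such extensions for direct sums of operators with finite deficiency indices and for Sturm--Liouville operators with operator potentials \cite{MN,MN12}.

The opposite question, which spectra can be created by extension, was studied in \cite{BNW,ABN,Bra,ABMN}; see also \cite{BKh,Mi} for the essential spectrum. These works rely on spectral gaps of $A$, on the existence of an extension with compact resolvent, or on a special form of the Weyl function.

In the present paper we address both questions for an arbitrary densely defined closed symmetric operator $A$ with equal deficiency indices. All extensions act in the original space $\gH$. Except in Section~\ref{s4} we assume that $A$ is simple. This does not affect the existence of $ac$-minimal extensions, because a self-adjoint part of $A$ is a summand of every extension.

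Let $P$ be the orthogonal projection onto $\cH:=\ker(A^*-i)$. The self-adjoint extensions $A_W$ are labelled by the unitary operators $W\in\cU(\cH)$, with $A_I=A_0$; see \eqref{2.1}. The Weyl function of $\{A,A_W\}$, normalized by $M_W(i)=i$, is
\begin{equation}\label{1.2}
M_W(z)=P(I+zA_W)(A_W-z)^{-1}\uh\cH .
\end{equation}
Let $N_W(t)$ be the multiplicity function of $A_W^{ac}$. Condition \eqref{1.1} for $\wt A=A_W$ means that $W$ belongs to the group
\[
\cG_p:=\{W\in\cU(\cH):W-I\in\gS_p\},\qquad 1\le p\le\infty,
\]
which we equip with the $\gS_p$-metric. We write $\cG_{\rm s}$ for the whole group $\cU(\cH)$ with the strong topology. This topology corresponds to strong resolvent convergence.

Fix an orthonormal basis $\{e_j\}$ of $\cH$ and let $\cH_n$ be the span of its first $n$ vectors. The compression $M^n_W$ of $M_W$ to $\cH_n$ has boundary values $M_W^n(t)$ for a.e.\ $t\in\R$. Put
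\begin{equation}\label{1.3}
\theta^n_W:=(M^n_W-i)(M^n_W+i)^{-1},\qquad d^n_W:=I-(\theta^n_W)^*\theta^n_W .
\end{equation}
Finally, let $\cG_0:=\bigcup_n\cU(\cH_n)$, each matrix being extended by the identity. For $V\in\cG_0$ the matrix $M^n_V(t)$ is an explicit rational function of finitely many entries of the Weyl function of $\{A,A_0\}$ at $t$; see \eqref{2.8}. Convergence in measure refers to $dm=\pi^{-1}(1+t^2)^{-1}dt$.

\begin{theorem}\label{T1}
Let $\cG$ be one of the groups $\cG_p$, $1\le p\le\infty$, or $\cG_{\rm s}$.

{\rm(i)} There is a function $\uN=\uN_{\cG}$ such that $N_W\ge\uN$ a.e.\ for every $W\in\cG$, with equality a.e.\ for a residual set of $W\in\cG$. In particular, $A$ has an $ac$-minimal extension.

{\rm(ii)} For every Borel set $E\subset\R$,
\begin{equation}\label{1.4}
\int_E\uN\,dm=\sup_{n\in\N,\ 0<s\le1}\ \liminf_{\cG_0\ni V\to I}\ \int_E\tr\,(d^n_V)^s\,dm ,
\end{equation}
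where $V\to I$ in the topology of $\cG$.

{\rm(iii)} Let $\uN<\infty$ on $E$ and let $W\in\cG$. Then $N_W=\uN$ a.e.\ on $E$ if and only if, for every $n$, we have $M^n_{W'}\to M^n_W$ in measure on $E$ as $W'\to W$ in $\cG$.
\end{theorem}

Part (iii) is a dichotomy for extensions of finite $ac$-multiplicity. Either the boundary values of the Weyl function depend continuously on the extension, or some $ac$-spectrum can be destroyed. No perturbation $V\in\cG_0$ changes the $ac$-part, yet these perturbations determine what happens in the whole class \eqref{1.1}.

\begin{corollary}\label{C1}
Let $1\le p\le\infty$.

{\rm(i)} A purely singular extension satisfying \eqref{1.1} exists if and only if there are $V_k\in\cG_0$ such that $\|V_k-I\|_p\to0$ and $\im M^n_{V_k}\to0$ in measure for every $n$. In this case such extensions form a residual set in $\cG_p$.

{\rm(ii)} Let $A_0^{ac}$ have finite multiplicity a.e. Then \eqref{1.1} implies the unitary equivalence of $\wt A^{ac}$ and $A_0^{ac}$ if and only if $M^n_{V_k}$ converges in measure for every $n$ and every $\gS_p$-Cauchy sequence $V_k\in\cG_0$.
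\end{corollary}

Part (i) solves the Weyl--von~Neumann problem with ``purely singular'' in place of ``pure point''. Part (ii) replaces the sufficient condition of \cite{MN} by a necessary and sufficient one.

Pure point spectrum meets a further obstacle, unrelated to $ac$-spectrum. Already for deficiency indices $(1,1)$, all extensions may be purely singular continuous on an interval \cite{Don,SW}. We do not have a general criterion for pure point spectrum, but we settle the problem on the set $\wh\varrho(A)$ of real points of regular type.

\begin{theorem}\label{T2}
For every self-adjoint extension $A_0$, every $p>1$ and every $\eps>0$ there is a self-adjoint extension $\wt A$ such that the operator \eqref{1.1} has $\gS_p$-norm less than $\eps$ and the spectrum of $\wt A$ in $\wh\varrho(A)$ is pure point.
\end{theorem}

This applies, for instance, to Schr\"odinger operators in arbitrary domains lying between two parallel hyperplanes (Corollary~\ref{C4}). In the half-space the situation is the opposite \cite[Section 6]{MN}.

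The second part of the paper concerns the largest $ac$-part. It turns out to be the same for all simple operators with infinite deficiency indices.

\begin{theorem}\label{T3}
Let $A$ be simple and $n_\pm(A)=\infty$.

{\rm(i)} $A$ has a self-adjoint extension unitarily equivalent to $-i\partial/\partial x$ in $L^2(\R^2)$. Such extensions are dense in the strong resolvent topology.

{\rm(ii)} If $A$ has a purely singular extension, then for every $r\in\N$ it has an extension unitarily equivalent to the orthogonal sum of $r$ copies of $-i\,d/dx$ in $L^2(\R)$.
\end{theorem}

For finite deficiency indices, $N_W(t)$ is the rank of $I-\Theta(t)^*\Theta(t)$, where $\Theta:=(M_I-i)(M_I+i)^{-1}$ is the characteristic function. One might expect this rank to give $\uN$ in general, which would make \eqref{1.4} unnecessary. This is false.

\begin{theorem}\label{T4}
There is a simple densely defined symmetric operator $A$ with the following properties.

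{\rm(i)} $\Theta(t)$ is unitary for every real $t$.

{\rm(ii)} Every self-adjoint extension of $A$ has $ac$-spectrum of infinite multiplicity on the whole real line.

{\rm(iii)} For a suitable symmetric operator $A'$, the sum $A\oplus A'$ has an extension with pure point spectrum.
\end{theorem}

The use of Baire category in spectral theory goes back to Simon \cite{Si}, and we follow Avila and Damanik \cite{AD} in exploiting points of continuity of a semicontinuous functional. The functions $\theta^n_W$ are the Schur functions of subspaces studied in \cite{BGVW}. The proof of Theorem~\ref{T2} combines von~Neumann's partition argument with the splitting off of eigenvectors in a gap, as in \cite{BNW}. The proof of Theorem~\ref{T3} refines Halmos' weak approximation of contractions by unitary operators \cite{Ha}.

Section~\ref{s2} collects the properties of finite sections. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~\ref{s3}. Theorems~\ref{T2}, \ref{T3} and \ref{T4} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}, respectively.

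\medskip\noindent{\bf Notations.} Hilbert spaces are separable. $P_L$ is the orthogonal projection onto $L$, $P_L^\perp=I-P_L$, and $P_n=P_{\cH_n}$. The spectral measure of $H$ is $E_H$, and $\gS_\infty$ denotes the compact operators. We identify $\C_+$ with the unit disc by $\zeta=(z-i)/(z+i)$, so that $m$ becomes normalized Lebesgue measure on $\T$. Matrix-valued $L^2$-spaces carry the Hilbert--Schmidt norm. A family of matrix functions $X$ is \emph{bounded in measure} if $m\{\|X\|>\lambda\}\to0$ uniformly as $\lambda\to\infty$.

\section{Preliminaries}\label{s2}

\subsection{Self-adjoint extensions and Weyl functions}

Let $U_0=(A_0-i)(A_0+i)^{-1}$. By von~Neumann's theorem, the Cayley transforms of the self-adjoint extensions of $A$ are exactly the unitary operators that agree with $U_0$ on $\ran(A+i)=\cH^\perp$. We define $A_W$ through its Cayley transform $U_W$, where
\begin{equation}\label{2.1}
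U_W^*=(WP+P^\perp)U_0^*,\qquad W\in\cU(\cH).
\end{equation}
Then $\|W-I\|_p=2\|(A_W-i)^{-1}-(A_0-i)^{-1}\|_p$.

Each of the groups $\cG_p$, $\cG_{\rm s}$ is a completely metrizable topological group. The subgroup $\cG_0$ is dense in each of them, because $e^{iP_nXP_n}\to W$ for $X=\arg W$.

For a unitary operator $U$ and a subspace $L$ put
\[
\theta_{U,L}(\zeta):=\zeta P_LU^*(I-\zeta P_L^\perp U^*)^{-1}\uh L,\qquad|\zeta|<1 .
\]
Then $\|\theta_{U,L}(\zeta)\|\le|\zeta|$, and for every contraction $C$ in $L$,
\begin{equation}\label{2.2}
P_L\bigl(I-\zeta(CP_L+P_L^\perp)U^*\bigr)^{-1}\uh L=\bigl(I-C\theta_{U,L}(\zeta)\bigr)^{-1}.
\end{equation}
Indeed, let $h\in L$ and $x=h+\zeta(CP_L+P_L^\perp)U^*x$. Then $x=(I-\zeta P_L^\perp U^*)^{-1}P_Lx$, and so $(I-C\theta_{U,L})P_Lx=h$. For $C=I$ the left side of \eqref{2.2} has real part at least $1/2$. Hence $\theta_{U,L}$ is contractive, and the Schwarz lemma gives the bound.

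Put $\Theta:=\theta_{U_0,\cH}$ and $K_C:=(I-C\Theta)^{-1}$ for a contraction $C$ in $\cH$. By \eqref{1.2} and \eqref{2.2},
\begin{equation}\label{2.3}
K_W=P(I-\zeta U_W^*)^{-1}\uh\cH,\qquad M_W=i(2K_W-I).
\end{equation}
In particular, $\Theta$ is the characteristic function of the Introduction.

We shall often use two facts about $K=(I-\theta)^{-1}$. The first is the identity
\begin{equation}\label{2.4}
K+K^*-I=K^*(I-\theta^*\theta)K=K(I-\theta\theta^*)K^* .
\end{equation}
The second is Kolmogorov's estimate. If $\theta$ is analytic and contractive with $\theta(0)=0$, then
\begin{equation}\label{2.5}
\int_\T|(K(\rho\xi)f,g)|^{2/3}\,dm(\xi)\le C_0,\qquad 0<\rho\le1,\quad\|f\|=\|g\|=1,
\end{equation}
with an absolute constant $C_0$. It follows by polarization from the corresponding bound for scalar functions with positive real part \cite[Chapters 3, 4]{Du}.

\subsection{Finite sections and spectral multiplicity}

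Let $K^n_W:=P_nK_W\uh\cH_n$. By \eqref{1.3}, \eqref{2.2} and \eqref{2.3} we have $K^n_W=(I-\theta^n_W)^{-1}$ and $\theta^n_W=\theta_{U_W,\cH_n}$. By \eqref{2.5}, for fixed $n$ the family $\{K^n_W\}_W$ is bounded in measure. The boundary function
\begin{equation}\label{2.6}
w^n_W:=\im M^n_W=(K^n_W)^*\,d^n_W\,K^n_W
\end{equation}
is the density of the $ac$-part of the matrix measure $P_nE_{U_W}(\cdot)P_n$. Since $A$ is simple, $\cH$ is a cyclic subspace for $U_W$. Therefore (see \cite[Sections 2.1 and 3]{MN})
\begin{equation}\label{2.7}
N_W=\sup_n\rank w^n_W=\sup_n\rank d^n_W\quad\text{a.e.},
\end{equation}
and these ranks increase with $n$. Moreover, $A_W^{ac}$ is a part of $A_{W'}^{ac}$ exactly when $N_W\le N_{W'}$ a.e.

\begin{lemma}\label{L2}
{\rm(i)} If $V\in\cU(\cH_n)$, then
\begin{equation}\label{2.8}
\theta^n_{VW}=V\theta^n_W,\qquad d^n_{VW}=d^n_W,\qquad N_{VW}=N_W .
\end{equation}

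{\rm(ii)} If $W_k\to W$ strongly, then $\theta^n_{W_k}\to\theta^n_W$ weakly in $L^2(\T)$.

{\rm(iii)} We have $\theta^n_{W_k}\to\theta^n_W$ in $L^2(E)$ if and only if $M^n_{W_k}\to M^n_W$ in measure on $E$.
\end{lemma}

\begin{proof}
(i) Since $U_{VW}^*=(VP_n+P_n^\perp)U_W^*$, the first two relations follow from the definition of $\theta_{U,L}$. They hold for all larger $n$ as well, so \eqref{2.7} gives the third.

(ii) We have $K_{W_k}(\zeta)\to K_W(\zeta)$ strongly for $|\zeta|<1$. Hence the uniformly bounded functions $\theta^n_{W_k}$ converge pointwise in the disc.

(iii) Use $K^n_{W_k}-K^n_W=K^n_{W_k}(\theta^n_{W_k}-\theta^n_W)K^n_W$. The outer factors are bounded in measure, and their inverses have norm at most $2$.
\end{proof}

\section{$ac$-minimal extensions}\label{s3}

In this section $\cG$ is one of the groups $\cG_p$, $\cG_{\rm s}$.

\subsection{Points of continuity}

We call $W\in\cG$ a \emph{point of continuity on $E$} if, for every $n$, the map $\cG\ni W'\mapsto\theta^n_{W'}\in L^2(E)$ is norm continuous at $W$. For $E=\T$ we omit the set.

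\begin{lemma}\label{L3}
{\rm(i)} The points of continuity form a residual subset of $\cG$.

{\rm(ii)} If $W_*$ is a point of continuity on $E$, then $N_{W_*}\le N_W$ a.e.\ on $E$ for every $W\in\cG$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{L2}(ii), the function $W\mapsto\|\theta^n_W\|_{L^2}$ is lower semicontinuous. By Baire's theorem it is continuous on a residual set. Weak convergence together with convergence of norms implies norm convergence. Now intersect over $n$.

(ii) Choose $V_k\in\cG_0$ with $V_kW\to W_*$. By \eqref{2.7} and \eqref{2.8}, $\rank d^n_{V_kW}\le N_W$. Along a subsequence, $d^n_{V_kW}\to d^n_{W_*}$ a.e.\ on $E$. Since the rank is lower semicontinuous, $\rank d^n_{W_*}\le N_W$ a.e.\ on $E$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i) and (ii)]
(i) By Lemma~\ref{L3}, all points of continuity have the same multiplicity function $\uN$, and this function has the required properties.

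(ii) Put $\phi_{n,s}(W):=\int_E\tr(d^n_W)^s\,dm$. At a point of continuity $W_*$ this functional is continuous, and $\phi_{n,s}(W_*)\le\int_E\uN\,dm$. Such points exist in every neighbourhood of $I$, and $\cG_0$ is dense. Hence the right side of \eqref{1.4} does not exceed the left side.

For the converse, fix a point of continuity $W_*$, an integer $l$ and $\eps>0$. Make the following choices in turn.
\begin{itemize}
\item Take $c>0$ such that all non-zero eigenvalues of $w^l_{W_*}$ exceed $2c$ outside a set of measure $\eps$.
\item Take an open neighbourhood $\cO$ of $W_*$ such that, for each $W\in\cO$, we have $\|w^l_W-w^l_{W_*}\|\le c$ outside a set of measure $\eps$.
\item Take $n\ge l$ and $V_1\in\cO\cap\cU(\cH_n)$.
\item Take $\Lambda$ such that $m\{\|K^n_W\|^2>\Lambda\}\le\eps$ for all $W$.
\end{itemize}
If $V$ is close to $I$, then $V_1V\in\cO$. The matrix $w^l_{V_1V}$ is a compression of
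\[
w^n_{V_1V}=(K^n_{V_1V})^*\,d^n_V\,K^n_{V_1V},
\]
where we used \eqref{2.8}. By the min-max principle, outside a set of measure $3\eps$ the matrix $d^n_V$ has at least $\rank w^l_{W_*}$ eigenvalues not smaller than $c/\Lambda$. Thus
\[
\liminf_{V\to I}\phi_{n,s}(V)\ge(c/\Lambda)^s\Bigl(\int_E\rank w^l_{W_*}\,dm-3l\eps\Bigr).
\]
Let $s\to0$, then $\eps\to0$, and finally $l\to\infty$.
\end{proof}

\subsection{Minimality implies continuity}

To prove (iii) we transport continuity from a generic point to the given one by a finite rank perturbation. This is possible because changes of the Weyl function, measured relative to its imaginary part, are distorted only by a universal factor.

For a contractive matrix $\theta$ put $D=(I-\theta^*\theta)^{1/2}$ and $D_*=(I-\theta\theta^*)^{1/2}$. Call a matrix \emph{admissible} if it vanishes on $\ker D$ and its range lies in $\ran D_*$.

\begin{lemma}\label{L4}
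Let $Z$ be admissible, and assume that $K=(I-\theta)^{-1}$ and $\wt K=(I-\theta-D_*ZD)^{-1}$ exist. Then
\[
\wt K-K=KD_*YDK
\]
with an admissible $Y$. If one of the numbers $\|Y\|$, $\|Z\|$ is at most $1/4$, then the other is at most twice as large.
\end{lemma}

\begin{proof}
Put $Y:=Z+ZD\wt KD_*Z$ and $\tau:=DKD_*$. The resolvent identity gives the stated formula, and also $Y=Z+Z\tau Y$. The unitary matrix
$\left(\begin{smallmatrix}\theta&D_*\\ D&-\theta^*\end{smallmatrix}\right)$
maps $(KD_*x,\,x)$ to $(KD_*x,\,(\tau-\theta^*)x)$. Hence $\tau-\theta^*$ is isometric and $\|\tau\|\le2$. Therefore $\|Y-Z\|\le2\|Y\|\,\|Z\|$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Continuity implies minimality by Lemmas~\ref{L2}(iii) and \ref{L3}(ii). For the converse we split $E$ and assume that $N_W=\uN=r$ on $E$, with a constant $r<\infty$. Let $W_k\to W$ and $h\in\bigcup_n\cH_n$. By polarization it suffices to show that $(K_{W_k}h,h)\to(K_Wh,h)$ in measure on $E$. Below, $o(1)$ denotes terms that tend to zero in measure as $k\to\infty$.

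(a) Fix a point of continuity $W_*$ and $0<\eps<1/24$. Choose $l$ with $h\in\cH_l$, and $c>0$, such that $w^l_{W_*}$ has $r$ eigenvalues larger than $2c$ on $E$, outside a set of measure $\eps$. Choose an open neighbourhood $\cO$ of $W_*$ such that, for each $W'\in\cO$,
\begin{equation}\label{3.1}
\|K^l_{W'}-K^l_{W_*}\|\le c\eps\quad\text{outside a set of measure }\eps .
\end{equation}
Finally, choose $n\ge l$ and $V\in\cU(\cH_n)$ with $VW\in\cO$. Then $VW_k\in\cO$ for large $k$. Write
\[
\theta=\theta^n_{VW},\qquad\theta_k=\theta^n_{VW_k},\qquad K=K^n_{VW},\qquad K_k=K^n_{VW_k}.
\]
By \eqref{2.8}, the matrices $D$ and $D_*$ of $\theta$ have rank at most $r$ on $E$.

(b) Let $\Pi$ and $\Pi_*$ be the projections onto $\ker D$ and $\ker D_*$. Since $\theta\Pi$ is a partial isometry and $\theta_k\to\theta$ weakly,
\[
\|(\theta_k-\theta)\Pi\|^2_{L^2}\le2\int\tr\Pi\,dm-2\re\int\tr(\Pi\theta^*\theta_k\Pi)\,dm\longrightarrow0 .
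\]
In the same way $\Pi_*(\theta_k-\theta)\to0$. Hence
\begin{equation}\label{3.2}
\theta_k=\theta+D_*Z_kD+o(1)
\end{equation}
with admissible $Z_k$. The $K_k$ are bounded in measure. So $I-\theta-D_*Z_kD$ is invertible outside sets whose measure tends to zero, and its inverse is $K_k+o(1)$. Lemma~\ref{L4} gives
\begin{equation}\label{3.3}
K_k-K=KD_*Y_kDK+o(1).
\end{equation}

(c) Compress \eqref{3.3} to $\cH_l$. By \eqref{3.1}, for large $k$ and outside a subset of $E$ of measure $4\eps$, we have
\[
\|P_lKD_*Y_kDKP_l\|\le3c\eps ,
\]
and $w^l_{VW}$ has $r$ eigenvalues larger than $c$. By \eqref{2.4}, both $X=DKP_l$ and $X=D_*K^*P_l$ satisfy $X^*X=w^l_{VW}$. Since $D$ and $D_*$ have rank at most $r$, these two operators map onto $\ran D$ and $\ran D_*$ and have right inverses of norm at most $c^{-1/2}$. Thus $\|Y_k\|\le3\eps$ there, and Lemma~\ref{L4} yields $\|Z_k\|\le6\eps$.

(d) Multiply \eqref{3.2} by $V^*$. By \eqref{2.8}, the result is the same relation for $\theta^n_{W_k}$ and $\theta^n_W$, with $V^*Z_k$ in place of $Z_k$. Arguing as in (b), and using Lemma~\ref{L4} and \eqref{2.4}, we obtain
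\[
|(K_{W_k}h,h)-(K_Wh,h)|\le12\eps\,\im(M_Wh,h)+o(1)
\]
outside a subset of $E$ of measure $4\eps$. The function $\im(M_Wh,h)$ is finite a.e.\ and does not depend on $\eps$. This proves the convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
(i) A purely singular extension in $\cG_p$ exists exactly when $\uN=0$, and then such extensions are residual. If the sequence $V_k$ exists, then $d^n_{V_k}\to0$ in measure by \eqref{2.6}, and \eqref{1.4} gives $\uN=0$. Conversely, let $\uN=0$. Choose points of continuity $W_k$ with $\|W_k-I\|_p<1/k$. Since $w^k_{W_k}=0$, there are $V_k\in\cG_0$ with $\|V_k-W_k\|_p<1/k$ and $m\{\|w^k_{V_k}\|>1/k\}<1/k$.

(ii) If all $N_W$, $W\in\cG_p$, coincide, apply Theorem~\ref{T1}(iii) at the limit of the $V_k$. Conversely, assume the convergence condition. If $\cG_0\ni V_k\to W$, then $\theta^n_{V_k}$ converges in $L^2$, and by Lemma~\ref{L2}(ii) the limit is $\theta^n_W$. As $\cG_0$ is dense, a diagonal argument shows that every $W\in\cG_p$ is a point of continuity. Now apply Lemma~\ref{L3}(ii).
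\end{proof}

\section{The Weyl--von~Neumann theorem in gaps}\label{s4}

By a \emph{gap} of a symmetric operator we mean a bounded open interval contained in the resolvent set of one of its self-adjoint extensions. By Krein's theorem \cite{Kr}, the inequality $\|(A-a)f\|\ge c\|f\|$ on $\dom A$ implies that $(a-c,a+c)$ is a gap. Hence $\wh\varrho(A)$ is a countable union of gaps.

\subsection{Creating eigenvectors}

\begin{lemma}\label{L5}
Let $L$ be a $k$-dimensional subspace of a Hilbert space $\gN$ and let $V:L\to\gN$ be an isometry.

{\rm(i)} $V$ has a unitary extension $V'$ with $\rank(V'-I)\le k$.

{\rm(ii)} If $\delta:=\|V-I_L\|_2<1/2$, then $V$ has a unitary extension $V''$ with $\rank(V''-I)\le2k$ and $\|V''-I\|_2\le4\delta$.
\end{lemma}

\begin{proof}
(i) For unit vectors $x\ne y$ and $v=x-y$, the operator $I-(\cdot,v)v/(x,v)$ is unitary, maps $x$ to $y$ and fixes $v^\perp$. Apply this successively to the vectors of an orthonormal basis of $L$.

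(ii) The operator $X=VP_L+P_{VL}^\perp P_L^\perp$ is the identity on $(L+VL)^\perp$ and leaves $L+VL$ invariant. It satisfies $\|X-I\|_2\le2\delta$, and $X^*X=I$ on $L$. Take $V''=X|X|^{-1}$ and use $\|X-V''\|_2\le\|X-I\|_2$.
\end{proof}

In the next two lemmas $S$ is a densely defined closed symmetric operator, $\gN=\ran(S+i)^\perp$, and $H$ is a self-adjoint extension of $S$ with Cayley transform $U$.

\begin{lemma}\label{L6}
Let $J$ be a gap of $S$ and let $\cL\subset\dom H$ be finite dimensional. Then $S$ has a self-adjoint extension $\wh H$ that agrees with $H$ on $\cL$ and satisfies $\rank E_{\wh H}(J)\le\dim\cL$.
\end{lemma}

\begin{proof}
Let $U_1$ be the Cayley transform of an extension with no spectrum in $J$. Apply Lemma~\ref{L5}(i) to the restriction of $U_1^*U$ to $P_\gN(H+i)\cL$. The operator $\wh U=U_1(V'P_\gN+P_\gN^\perp)$ agrees with $U$ on $\gN^\perp$ and on $(H+i)\cL$. It differs from $U_1$ by an operator of rank at most $\dim\cL$. So it is the Cayley transform of the required extension.
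\end{proof}

\begin{lemma}\label{L7}
Let $J$ be a gap of $S$, let $f\in\ran E_H(J)$, $p>1$ and $\eps>0$. Then $S$ has a self-adjoint extension $H'$, with Cayley transform $U'$, such that $\|U'-U\|_p<\eps$ and $f$ lies within $\eps$ of the span of finitely many eigenvectors of $H'$ with eigenvalues in $J$.
\end{lemma}

\begin{proof}
Let $J=(a-c,a+c)$. We may assume that $p\le2$ and that $0\ne f\in\ran E_H([a-c',a+c'])$ with $c'<c$. Fix $c''\in(c',c)$. Constants below do not depend on $n$.

(i) Divide $[a-c',a+c']$ into $n$ equal intervals and normalize the non-zero spectral components of $f$. This gives an isometry $F:\C^k\to\gH$, $k\le n$, whose range contains $f$. If $\Lambda$ is the diagonal matrix of the midpoints, then $\|HF-F\Lambda\|_2\le c'n^{-1/2}$.

Let $\wh H$ be the extension of Lemma~\ref{L6} for $\cL=\ran F$, and let $\wh U$ be its Cayley transform. Put $\Pi=E_{\wh H}([a-c'',a+c''])$ and $G=(I-\Pi)F$. Then $\wh HG-G\Lambda=(I-\Pi)(HF-F\Lambda)$. Estimating each column by the spectral theorem, we get
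\begin{equation}\label{4.1}
\|G\|_2+\|\wh HG\|_2=O(n^{-1/2}).
\end{equation}
For large $n$ the operator $\Pi F=F-G$ is bounded below by $1/2$. Since $\rank\Pi\le k$, it maps onto $\ran\Pi$. Moreover $\dist(f,\ran\Pi)\to0$.

(ii) Let $g\in\ran\Pi$ and $\eta=\|P_\gN(\wh H+i)g\|$. Choose $u\in\dom S$ with $(S+i)u=P_\gN^\perp(\wh H+i)g$. Then $\|(\wh H+i)(g-u)\|=\eta$. As $J$ is a gap,
\[
c(\|g\|-\eta)\le c\|u\|\le\|(S-a)u\|\le c''\|g\|+(1+|a|)\eta .
\]
Hence $\eta\ge\kappa\|g\|$ with $\kappa=(c-c'')/(c+1+|a|)$.

(iii) Put $X=(\wh H+i)\Pi F=(H+i)F-(\wh H+i)G$, so that $\ran X=\ran\Pi$. The operator $\wh U-U$ vanishes on $\gN^\perp$ and on $\ran(H+i)F$. By \eqref{4.1}, $\|(\wh U-U)P_\gN X\|_2=O(n^{-1/2})$. By (ii), $P_\gN X$ is bounded below by $\kappa/2$. Therefore the restriction $V$ of $U^*\wh U$ to $L=\ran P_\gN X$ satisfies $\|V-I_L\|_2=O(n^{-1/2})$.

Let $V''$ be given by Lemma~\ref{L5}(ii) and put $U'=U(V''P_\gN+P_\gN^\perp)$. Then $U'=\wh U$ on $L\oplus\gN^\perp\supset\ran\Pi$. So $\ran\Pi$ is spanned by eigenvectors of $H'$ with eigenvalues in $J$. Finally, $\rank(U'-U)\le2n$ gives $\|U'-U\|_p=O(n^{1/p-1})\to0$.
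\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Consider pairs $(H,\cL)$, where $H$ is a self-adjoint extension of $A$ and $\cL$ is spanned by finitely many eigenvectors of $H$. A \emph{move} replaces $(H,\cL)$ by a pair $(H',\cL')$ with $\cL'\supset\cL$ and $H'=H$ on $\cL$. Its \emph{size} is the $\gS_p$-distance between the Cayley transforms.

(i) Let $J$ be a gap of $A$, $\varphi\in C_c(J)$, $e\in\gH$ and $\delta>0$. We claim that every pair $(H,\cL)$ admits a move of size less than $\delta$ with $\dist(\varphi(H')e,\cL')<\delta$.

Let $l=\dim\cL$. Suppose that we have reached $(H_1,\cL_1)$ from $(H,\cL)$ by adding only eigenvectors with eigenvalues in $J$. Put
\[
f_1=P_{\cL_1}^\perp\varphi(H_1)e\in\ran E_{H_1}(J).
\]
By Lemma~\ref{L6}, some extension $\wh A$ of $A$ agrees with $H_1$ on $\cL_1$ and has $\rank E_{\wh A}(J)\le\dim\cL_1$. The added eigenvectors account for $\dim\cL_1-l$ of these dimensions. So the part of $\wh A$ in $\cL_1^\perp$ has at most $l$ spectral points in $J$. They divide $J$ into at most $2l+1$ points and open intervals. One of these pieces, say $J_1$, satisfies
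\[
\|E_{H_1}(J_1)f_1\|^2\ge(2l+1)^{-1}\|f_1\|^2 .
\]
If $J_1$ is a point, add the eigenvector $E_{H_1}(J_1)f_1$ to $\cL_1$. Otherwise $J_1$ is a gap of the operator $S=H_1\uh P_{\cL_1}^\perp\dom A$, which is closed and densely defined in $\cL_1^\perp$. In that case apply Lemma~\ref{L7} to $S$ and the vector $E_{H_1}(J_1)f_1$.

Note that $\varphi(H)$ depends norm continuously on the Cayley transform of $H$. So in both cases a move of arbitrarily small size leads to a pair $(H_2,\cL_2)$ whose vector $f_2$ satisfies
\[
\|f_2\|^2\le\bigl(1-(2l+2)^{-1}\bigr)\|f_1\|^2 .
\]
The number $l$ stays fixed, so finitely many such moves prove the claim.

(ii) Choose countably many pairs $(\varphi,e)$ as follows. The vector $e$ runs through a basis of $\gH$. For each gap $J$ of a countable cover of $\wh\varrho(A)$, the function $\varphi$ runs through a sequence in $C_c(J)$ increasing to $1$ on $J$. Start from $(A_0,\{0\})$ and apply (i) to each pair infinitely often, with numbers $\delta_k$ such that $\sum\delta_k<\eps$.

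The Cayley transforms converge to that of an extension $\wt A$, at $\gS_p$-distance less than $\eps$ from $U_0$. All the spaces $\cL$ obtained are spanned by eigenvectors of $\wt A$, and the closure of their union contains every $\varphi(\wt A)e$. These vectors span $\ran E_{\wt A}(\wh\varrho(A))$. \qed

\subsection{Application}

If $\R\setminus\wh\varrho(A)$ is countable, then the extension in Theorem~\ref{T2} has pure point spectrum. This is the case whenever $A$ has an extension with compact resolvent. It also happens for waveguides and layers, whose usual realizations have $ac$-spectrum.

\begin{corollary}\label{C4}
Let $\Omega\subset\{x\in\R^d:0<x_1<\ell\}$ be open, let $q\in L^\infty(\Omega)$ be real, and let $A$ be the closure of $-\Delta+q$ on $C_c^\infty(\Omega)$. For every $p>1$, each self-adjoint extension of $A$ is an arbitrarily small perturbation \eqref{1.1} of an extension with pure point spectrum.
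\end{corollary}

\begin{proof}
For $u\in C_c^\infty(\Omega)$ and $v=e^{\tau x_1}u$, integration by parts and the Poincar\'e inequality give
\[
\|e^{\tau x_1}\Delta u\|^2=\|(\Delta+\tau^2)v\|^2+4\tau^2\|\partial_1v\|^2\ge(2\pi\tau/\ell)^2\|v\|^2 .
\]
Given $t\in\R$, take $2\pi\tau/\ell>\|q-t\|_\infty$. It follows that $t\in\wh\varrho(A)$.
\end{proof}

\section{Purely absolutely continuous extensions}\label{s5}

In this section $\dim\cH=\infty$. We build $W$ from its finite sections. A proper contraction $C$ describes a boundary condition that absorbs and emits waves. We move the places of absorption and emission to infinity in $\cH$, one at a time, while keeping the boundary values of $K_C$ under control.

\subsection{Infinite multiplicity}

If $\|C\|<1$, then $K_C$ is a bounded analytic function, and by \eqref{2.4}
\begin{equation}\label{5.1}
K_C+K_C^*-I\ge c(C):=\frac{1-\|C\|}{1+\|C\|}>0 .
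\end{equation}

\begin{lemma}\label{L8}
Let $\sup_j\|C_j\|<1$, and let either $C_j\to C$ or $C_j^*\to C^*$ strongly. Then $(K_{C_j}f,g)\to(K_Cf,g)$ in $H^2$ for all $f,g\in\cH$.
\end{lemma}

\begin{proof}
The function $\Theta$ has strong boundary values a.e., and on $\T$
\[
K_{C_j}-K_C=K_{C_j}(C_j-C)\Theta K_C=K_C(C_j-C)\Theta K_{C_j}.
\]
Use the first or the second expression, respectively, together with dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
(a) Fix $V\in\cU(\cH_{n_0})$, $\rho\in(0,1)$ and numbers $\tau_k\in(0,1)$ tending to $1$. We construct integers $n_0<n_1<\cdots$ and operators $C_k=P_{n_k}C_kP_{n_k}$ with $\|C_k\|<1$, starting from $C_0=\rho VP_{n_0}$.

For $j\ge n_k$ let $J_j$ map $e_i$ to $e_{i+j}$ for $i\le n_k$ and vanish on $\cH_{n_k}^\perp$. If $k$ is even, put
\[
C^{(j)}=C_k+\tau_kJ_j(P_{n_k}-C_k^*C_k)^{1/2}.
\]
The ranges of the two terms are orthogonal, so
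\[
C^{(j)*}C^{(j)}=\tau_k^2P_{n_k}+(1-\tau_k^2)C_k^*C_k .
\]
Thus $\|C^{(j)}\|$ is less than $1$ and independent of $j$, and $\|C^{(j)}h\|\ge\tau_k\|h\|$ on $\cH_{n_k}$. Moreover $C^{(j)*}\to C_k^*$ strongly as $j\to\infty$. If $k$ is odd, apply the same construction to $C_k^*$ and take adjoints.

In both cases Lemma~\ref{L8} allows us to choose $j$ so that $C_{k+1}:=C^{(j)}$ satisfies
\begin{equation}\label{5.2}
\|P_{n_k}(K_{C_{k+1}}-K_{C_k})P_{n_k}\|_{L^2}\le4^{-k}\min_{l\le k}c(C_l).
\end{equation}
Put $n_{k+1}=n_k+j$.

(b) Since $P_{n_k}C_{k+1}P_{n_k}=C_k$, there is a contraction $W$ with $C_k=P_{n_k}WP_{n_k}$ for all $k$. The even steps show that $W$ is isometric, and the odd steps show that $W^*$ is isometric. So $W$ is unitary.

As $C_k\to W$ strongly, $K_{C_k}(\zeta)\to K_W(\zeta)$ strongly in the disc. By \eqref{5.2}, every finite section converges in $H^2$. Hence $K^n_W\in H^2$, and the measure $P_nE_{U_W}(\cdot)P_n$ is absolutely continuous for every $n$. Since $\cH$ is cyclic, $A_W$ is purely absolutely continuous.

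(c) By \eqref{5.2},
\[
\|P_{n_k}(K_W-K_{C_k})P_{n_k}\|_{L^2}\le\tfrac43\,4^{-k}c(C_k).
\]
By \eqref{5.1} and Chebyshev's inequality, $w^{n_k}_W$ has full rank $n_k$ outside a set of measure $O(16^{-k})$. Therefore $N_W=\infty$ a.e., and $A_W$ is unitarily equivalent to $-i\partial/\partial x$ in $L^2(\R^2)$.

Finally, $\|(W-V)h\|^2=2(1-\rho)\|h\|^2$ for $h\in\cH_{n_0}$. Since $V$, $n_0$ and $\rho$ are arbitrary, these extensions are dense.
\end{proof}

For a complete metric space of self-adjoint operators in which convergence implies strong resolvent convergence, the operators without eigenvalues form a $G_\delta$ set, and so do those with spectrum $\R$ \cite{Si}. Combining this with Theorems~\ref{T1}(i) and \ref{T3}(i), we obtain the following.

\begin{corollary}
A generic self-adjoint extension of a simple symmetric operator with infinite deficiency indices is $ac$-minimal, has no eigenvalues and has spectrum $\R$.
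\end{corollary}

\subsection{Finite multiplicity}

We first show that singular spectrum can be removed by spectral averaging, in the manner of \cite{SW}.

\begin{lemma}\label{L9}
If $1\le N_{W}<\infty$ a.e., then some trace class perturbation $W'$ of $W$ gives a purely absolutely continuous extension $A_{W'}$.
\end{lemma}

\begin{proof}
Take $A_W$ as the reference extension. By \cite{BK62}, all elements of $\cG_1$ have the same multiplicity function. By Theorem~\ref{T1}(iii), the densities $w^n_{W'}$ depend continuously in measure on $W'\in\cG_1$. By Fatou's lemma, the function
\[
a_j(W'):=\int\im(M_{W'}e_j,e_j)\,dm ,
\]
which is the $ac$-mass of $e_j$, is lower semicontinuous. By Baire's theorem it remains to show that the open sets $\{a_j>1-\eps\}$ are dense.

Fix $W'$. Let $\psi_i(t)$ represent the $ac$-component of $e_i$ in the spectral representation of $A_{W'}$. For a.e.\ $t$, the function $s\mapsto\psi_j(t)+\sum_{i\ge1}s^i\psi_i(t)$ is analytic in $|s|<1$. It does not vanish identically, because $N_{W'}(t)\ge1$. By Fubini's theorem there are unit vectors $h$, arbitrarily close to $e_j$, whose spectral measure has a positive density a.e.

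For such $h$, the scalar function $\vartheta=\theta_{U_{W'},\C h}$ satisfies $|\vartheta|<1$ a.e. Multiply $W'$ on the left by $I+(\alpha-1)P_{\C h}$, where $\alpha\in\T$. This replaces $\vartheta$ by $\alpha\vartheta$, and the $ac$-mass of $h$ becomes
\[
\int\frac{1-|\vartheta|^2}{|1-\alpha\vartheta|^2}\,dm\le1 .
\]
Its mean over $\alpha$ is $1$, so it equals $1$ for a.e.\ $\alpha$. Choose such an $\alpha$ close to $1$. Then $a_j\ge1-\|e_j-h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
By Lemma~\ref{L9} and \cite{BK62}, it suffices to find $W$ with $N_W=r$ a.e. Let $A_0$ be purely singular, so that each $\theta^n:=\theta^n_I$ is unitary a.e.

(a) Let $C$ be a partial isometry in $\cH_n$ with $r$-dimensional kernel, extended by the identity to $\cH$. By \eqref{2.2}, $P_nK_C\uh\cH_n=(I-C\theta^n)^{-1}$. By \eqref{2.4}, the compression of $K_C+K_C^*-I$ to $\cH_n$ has rank $r$ a.e.

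For $j\ge n$ let $F_j$ be the span of $e_{j+1},\dots,e_{j+r}$, and write
\[
\vartheta_j:=\theta_{U_0,\cH_n\oplus F_j}=\begin{pmatrix}a_j&b_j\\ c_j&d_j\end{pmatrix}.
\]
At each point of the disc the off-diagonal blocks of $(I-\vartheta_j)^{-1}$ tend to zero, so $a_j\to\theta^n$ there. Hence $a_j\to\theta^n$ weakly in $L^2$. Since $\theta^n$ is unitary and $\vartheta_j$ is contractive, it follows that $a_j\to\theta^n$, $b_j\to0$ and $c_j\to0$ in $L^2$.

Let $J$ and $J_*$ be partial isometries onto $F_j$ with initial spaces $\ker C$ and $\ker C^*$. On $\cH_n\oplus F_j$ put
\[
C'=\begin{pmatrix}C&0\\ J&0\end{pmatrix}\qquad\text{or}\qquad C'=\begin{pmatrix}C&J_*^*\\ 0&0\end{pmatrix},
\]
and extend by the identity. Both are partial isometries in $\cH_{j+r}$ with $r$-dimensional kernel. In the first case $C'$ is isometric on $\cH_n$, and in the second case $C'^*$ is.

In both cases the first block row of $I-C'\vartheta_j$ tends to $(I-C\theta^n,\ 0)$ in measure, and $(I-C'\vartheta_j)^{-1}$ is bounded in measure by \eqref{2.5}. Therefore $P_nK_{C'}P_n\to P_nK_CP_n$ in measure as $j\to\infty$.

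(b) Start with $C_0=0$ on $\cH_r$ and alternate the two constructions. We obtain operators $C_k$ on spaces $\cH_{n_k}$, which are the finite sections of a unitary operator $W$.

Choose $\gamma_k\in(0,1)$ such that the compression of $K_{C_k}+K_{C_k}^*-I$ to $\cH_{n_k}$ has $r$ eigenvalues larger than $\gamma_k$ outside a set of measure $2^{-k}$. Take $j$ in the $k$th step so large that
\[
\|P_{n_k}(K_{C_{k+1}}-K_{C_k})P_{n_k}\|\le2^{-k-2}\min_{l\le k}\gamma_l
\]
outside a set of measure $2^{-k}$.

Then $P_nK_{C_k}\uh\cH_n$ converges a.e.\ on $\T$, and it converges to $K^n_W$ in the disc. The inverses are uniformly bounded analytic functions, so the limit on $\T$ is $K^n_W$ as well. Lower semicontinuity of the rank gives $\rank w^n_W\le r$. By the choice of $j$, $\rank w^{n_k}_W\ge r$ outside a set of measure $3\cdot2^{-k}$. Thus $N_W=r$ a.e.
\end{proof}

\section{Absolutely continuous spectrum forced by a unitary characteristic function}\label{s6}

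In the following example, $\Theta$ spreads each incoming wave evenly over a space of much larger dimension. No operator $W$ independent of the spectral parameter can send more than a small fraction of the wave back.

\subsection{The operator}

Let $\cH=\bigoplus_{j\ge0}X_j$ with $\dim X_j=\delta_j:=2^{9^j}$. Let $Q_j$ be the projection onto $X_j$, and put $\Delta_j=\delta_j+\delta_{j+1}$. On $X_j\oplus X_{j+1}$ define a matrix polynomial by
\[
S_j(\lambda)_{\alpha\beta}=\Delta_j^{-1/2}e^{2\pi i\alpha\beta/\Delta_j}\lambda^{\kappa_j(\alpha+\Delta_j\beta)},\qquad1\le\alpha,\beta\le\Delta_j,
\]
where $\kappa_j=1+\sum_{i<j}\deg S_i\ge2^j$. It is a Fourier matrix multiplied on both sides by diagonal matrices of monomials, so it is unitary on $\T$.

The exponents in $S_j$ are distinct multiples of $\kappa_j$. Hence, for every polynomial $h$ of degree less than $\kappa_j$ with values in $X_j\oplus X_{j+1}$, and every $y\in\cH$,
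\begin{equation}\label{6.1}
\|(S_jh,y)\|_{L^2}\le\Delta_j^{-1/2}\|h\|_{L^2}\|y\| .
\end{equation}
Put
\[
S_{\rm e}=\bigoplus_{j\ \rm even}S_j,\qquad S_{\rm o}=I_{X_0}\oplus\bigoplus_{j\ \rm odd}S_j,\qquad\Theta_0=S_{\rm o}S_{\rm e},
\]
and
\[
\Theta(z)=\Theta_0(b(z)),\qquad b(z)=\frac{e^{iz}-e^{-1}}{1-e^{iz-1}} .
\]
Then $\Theta(i)=0$, and $\Theta(t)$ is unitary for every real $t$.

We use the following realization theorem \cite{LT,DM}. A Nevanlinna function $M$ is the Weyl function of a simple densely defined symmetric operator provided that $\im M(i)$ is boundedly invertible, $M(iy)/y\to0$ strongly, and $y\im(M(iy)h,h)\to\infty$ for $h\ne0$ as $y\to\infty$. Since $\|\Theta(iy)\|\le|b(iy)|\le e^{-1}$ for $y\ge1$, the function $M=i(I+\Theta)(I-\Theta)^{-1}$ satisfies these conditions. Let $A$ be the corresponding operator. It has property (i) of Theorem~\ref{T4}.

\subsection{Proof of Theorem \ref{T4}(ii) and (iii)}

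(ii) Fix $W\in\cU(\cH)$ and put $K=(I-W\Theta_0)^{-1}$, so that $K_W=K\circ b$. Let $j_0\ge2$ be even and let $f,g\in X_{j_0}$ be unit vectors. For even $j\ge j_0$ define polynomials $h_j$ with values in $X_j\oplus X_{j+1}$ recursively by $h_{j_0}=f$ and
\[
u_j=S_{j+1}Q_{j+1}S_jh_j,\qquad v_j=S_{j-1}Q_jS_jh_j,\qquad
h_k=(Q_k+Q_{k+1})\sum_{j<k}Wu_j .
\]
Here and below, $j$ runs over the even integers not smaller than $j_0$. We have $\Theta_0h_j=u_j+v_j$. By induction, $\|h_j\|_{L^2}\le2^j$, $\deg h_j<\kappa_j$ and $\deg S_jh_j<\kappa_{j+1}$.

Let $R_j=Q_0+\dots+Q_{j+1}$, and put
\[
h=f+\sum_j(I-R_j)Wu_j,\qquad r=\sum_j(Wv_j+R_jWu_j).
\]
Both series converge in the disc, since $u_j$ and $v_j$ are divisible by $\lambda^{\kappa_j}$. We have $h=\sum_jh_j$, and therefore $(I-W\Theta_0)h=f-r$. Since $(h,g)=(f,g)$, it follows that
\begin{equation}\label{6.2}
(Kf,g)-(f,g)=(Kr,g).
\end{equation}

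We expand each term of $r$ in a constant orthonormal basis. The polynomial $Wv_j$ takes values in a space of dimension at most $2\delta_j$. By \eqref{6.1}, its $L^2$-norm is at most $2^j(\delta_j/\delta_{j+1})^{1/2}$. The polynomial $R_jWu_j$ takes values in a space of dimension at most $2\delta_{j+1}$. By \eqref{6.1}, each of its coordinates has $L^2$-norm at most $2^j\delta_{j+2}^{-1/2}$. Thus $r=\sum_\alpha\rho_\alpha y_\alpha$, with constant unit vectors $y_\alpha$ and scalar polynomials $\rho_\alpha$ such that
\[
\sum_\alpha\|\rho_\alpha\|_{L^2}^{1/2}\le\sum_j2^{j/2+1}\bigl(\delta_j^{5/4}\delta_{j+1}^{-1/4}+\delta_{j+1}\delta_{j+2}^{-1/4}\bigr)\le\sum_j\frac{2^{j/2+2}}{\delta_j}=:\eta(j_0).
\]
Apply H\"older's inequality and \eqref{2.5} to \eqref{6.2} on circles of radius less than one, and then Fatou's lemma. This gives
\[
\int_\T|(Kf,g)-(f,g)|^{1/2}\,dm\le C_0^{3/4}\,\eta(j_0).
\]

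Now fix $n$, choose an $n$-dimensional subspace of $X_{j_0}$, and let $j_0\to\infty$. Since $\eta(j_0)\to0$, the compression of $K+K^*-I$ to this subspace has rank $n$ outside a set of arbitrarily small measure. So for a.e.\ point of $\T$ one of these compressions has rank $n$. The map $b:\R\to\T$ is a local diffeomorphism, hence $N_W\ge n$ a.e. As $n$ is arbitrary, $N_W=\infty$ a.e.

(iii) Let $\Lambda$ be multiplication by $\lambda$ on $X_0$, and by $\lambda^{1+\deg S_j}$ on $X_j\oplus X_{j+1}$ for odd $j$. Then $\Xi_0=\Lambda S_{\rm o}^{-1}$ is analytic, vanishes at $0$ and is unitary on $\T$. Let $A'$ be the operator with characteristic function $\Xi_0\circ b$.

Consider the extension of $A\oplus A'$ whose parameter interchanges the two copies of $\cH$. The diagonal blocks of its function \eqref{2.3} are
\[
(I-\Lambda S_{\rm e})^{-1}\qquad\text{and}\qquad S_{\rm o}(I-S_{\rm e}\Lambda)^{-1}S_{\rm o}^{-1},
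\]
evaluated at $\lambda=b(z)$. Both $\Lambda S_{\rm e}$ and $S_{\rm e}\Lambda$ are direct sums of finite polynomial matrices that are unitary on $\T$. So for each basis vector in a space $X_j$, the corresponding diagonal entry is a rational function of $b(z)$ whose real part equals $1/2$ a.e.\ on $\R$. The spectral measures of these vectors are therefore discrete. The vectors form a cyclic system, so the extension has pure point spectrum. \qed

\begin{remark}
Not every function between $\uN$ and $\infty$ need be a multiplicity function. For $\Theta=bI$ we have $\uN_{\cG_{\rm s}}=0$, but every $N_W$ is $2\pi$-periodic; compare the scalar-type Weyl functions of \cite{ABMN}. Theorems~\ref{T1} and \ref{T3} show that the two extreme functions are always attained.
\end{remark}

\end{document}
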